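\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The lattices of a symplectic automorphism]{The lattices of a symplectic automorphism of prime order on a K3 surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garbagnati and Sarti which describes the invariant sublattice of $H^2(X,\Z)$, and its orthogonal complement, for a symplectic automorphism of prime order of a complex K3 surface $X$. The orders three, five and seven are treated together, starting from the vectors $(1,1,1,1,1,1)$, $(1,1,2,2)$ and $(1,2,3)$. No elliptic fibration, Niemeier lattice or machine computation is needed.
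\end{abstract}

\maketitle

\section{Introduction}

Nikulin shows in \cite{Nikulin} that a symplectic automorphism $\sigma$ of prime order $p$ on a K3 surface $X$ exists only for $p=2,3,5,7$, and that its action on $H^2(X,\Z)$ is determined by $p$. This leaves open the isometry classes of the invariant lattice and of its orthogonal complement. For $p=2$ they are found by Morrison \cite[Theorem 5.7]{Morrison}.

For $p=3,5,7$ they are found by Garbagnati and Sarti \cite{GS}. For each of these primes they take an elliptic K3 surface with a $p$-torsion section and compute its N\'eron--Severi and transcendental lattices. They then obtain a Gram matrix of size $12$, $16$ or $18$ for the complement, and match it with that of a $\Z[\omega_p]$-lattice. Other approaches came later. Hashimoto \cite{Hashimoto} treats all finite symplectic groups, using the classification of the Niemeier lattices and a computer. Mongardi \cite{Mongardi} obtains the complements from the conjugacy classes of isometries of the Leech lattice. Brandhorst and Cattaneo \cite{BC} study isometries of odd prime order of unimodular lattices through the classification of hermitian lattices. For $p=3$, Garbagnati and Prieto Monta\~nez \cite{GP} describe the action by a permutation of three copies of $E_6$.

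The purpose of this note is to prove the main theorem of \cite{GS}, restated as Theorem \ref{main}, by a direct argument common to the three odd primes. The point is that, after the coordinates are multiplied by suitable units, the three $\Z[\omega_p]$-lattices of \cite{GS} are given by one formula, which involves only the standard hermitian form and an integer vector of square length $2p$. From this formula one sees in a few lines that the lattice is $(1-\omega_p)$ times its dual and has no vector of square $-2$. The first property allows us to glue it to the proposed invariant lattice and to obtain an isometry of the K3 lattice. The second says that this isometry comes from a symplectic automorphism. As in \cite{GS}, Nikulin's uniqueness theorem then gives the result for every surface. We never choose a basis of the complement or compute a discriminant form, and the only classification of integral lattices in the argument is that of the indefinite even unimodular ones.

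To write down the isometry first and to find the surface afterwards is the method of \cite{Nikulin} and, for $p=2$, of \cite{Morrison}. It is combined with gluing by McMullen \cite{McMullen}, and it appears in \cite{GS} in the study of moduli spaces, after the lattices have been determined. The lattices themselves are of course not new. For $p=3$ our formula is one of the definitions of the Coxeter--Todd lattice in \cite{CS}. The closest uniform description is due to Lam and Shimakura \cite{LS}, who obtain coinvariant sublattices of the Leech lattice from copies of $A_{p-1}$ and a code over $\F_p$ by a generalized Construction B. We do not use their results.

In section \ref{prelim} we state the results that we quote and prove a gluing lemma. In section \ref{lattices} we introduce the lattices $M_p$ and prove the two properties above. In section \ref{proof} we state and prove the main theorem, and section \ref{final} contains two remarks.

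\section{Preliminary results}\label{prelim}

K3 surfaces are complex and not necessarily projective. An automorphism of $X$ is \emph{symplectic} if it is the identity on $H^{2,0}(X)$. Lattices are nondegenerate. For a lattice $N$ we write $N^\vee$ for its dual and $N(k)$ for $N$ with the form multiplied by $k$. The \emph{discriminant group} is $N^\vee/N$, and its order is $|\det N|$. A \emph{root} is a vector of square $-2$. We follow the sign conventions of \cite{GS}: the lattice $A_n$ is negative definite, $E_8$ is positive definite, and $U$ is the hyperbolic plane. Every even unimodular lattice of signature $(3,19)$, and in particular $H^2(X,\Z)$, is isometric to
$$\Lambda_{K3}=U^{\oplus 3}\oplus E_8(-1)^{\oplus 2},$$
see \cite[Chapter V]{Serre}.

\begin{theorem}[{Nikulin \cite[Theorems 4.3 and 4.7]{Nikulin}}]\label{nik}
\

{\rm (a)} Let $g$ be an isometry of prime order of $\Lambda_{K3}$ such that $(\Lambda_{K3}^g)^\perp$ is negative definite, has rank at most $18$ and contains no roots. Then $g$ is induced, through a marking, by a symplectic automorphism of the same order of a K3 surface.

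{\rm (b)} Let $\sigma$, $\sigma'$ be symplectic automorphisms of the same prime order of K3 surfaces $X$, $X'$. Then some isometry $H^2(X,\Z)\to H^2(X',\Z)$ conjugates the group $\langle\sigma^*\rangle$ to the group $\langle\sigma'^*\rangle$.
\end{theorem}

\textbf{Remark.} Both statements are also recalled in \cite{Hashimoto}, and neither identifies a lattice. Part (a) is a direct consequence of the Torelli theorem and of the surjectivity of the refined period map \cite[Chapter VIII]{BHPV}. Indeed $V=\Lambda_{K3}^g\otimes\R$ has three positive directions and is orthogonal to no root. So it contains orthonormal vectors $\kappa,u,v$ with $\kappa$ orthogonal to no root. There is a marked K3 surface with period $u+iv$ and K\"ahler class $\kappa$, and $g$ fixes both.

\medskip

We also need Milgram's formula \cite[Appendix 4]{MH}: for an even lattice $N$ of signature $(n_+,n_-)$,
\begin{equation}\label{milgram}
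\sum_{x\in N^\vee/N}e^{\pi i x^2}=|N^\vee/N|^{1/2}\,e^{2\pi i(n_+-n_-)/8}.
\end{equation}
It reduces the usual gluing construction of \cite{Nikulin2} to a check of signatures.

\begin{lemma}\label{glue}
Let $p$ be an odd prime. Let $T$ and $M$ be even lattices, both with discriminant group $(\Z/p\Z)^m$, such that $T\oplus M$ has signature $(3,19)$. Let $\varphi$ be an isometry of $M$ with no nonzero fixed vector and with $(1-\varphi)M^\vee\subset M$. Then $\mathrm{id}\oplus\varphi$ extends to an isometry $g$ of an overlattice $\Lambda\simeq\Lambda_{K3}$ of $T\oplus M$, with $\Lambda^g=T$ and $(\Lambda^g)^\perp=M$.
\end{lemma}

\begin{proof}
Let $N$ be $M$ or $T(-1)$. For $x\in N^\vee$ we have $px\in N$, so $px^2$ is an integer, which is even because $p^2x^2$ is. Thus $Q_N(x)=px^2/2 \bmod p$ is a nondegenerate quadratic form on $N^\vee/N\simeq\F_p^m$. Write it as $\sum d_jx_j^2$. Its isometry class is determined by $m$ and the Legendre symbol $\varepsilon_N=\bigl(\frac{d_1\cdots d_m}{p}\bigr)$, see \cite[Chapter IV]{Serre}. The left hand side of \eqref{milgram} equals
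$$\prod_{j=1}^m\ \sum_{k\in\F_p}e^{2\pi i d_jk^2/p}=\varepsilon_N\Bigl(\sum_{k\in\F_p}e^{2\pi i k^2/p}\Bigr)^m.$$
The right hand side is nonzero, and it is the same for $M$ and for $T(-1)$, since $3-19\equiv 0 \bmod 8$. Hence $\varepsilon_M=\varepsilon_{T(-1)}$, and there is an isomorphism $\gamma:T^\vee/T\to M^\vee/M$ with $\gamma(t)^2\equiv-t^2 \bmod 2\Z$. Put
$$\Lambda=\{(t,x)\in T^\vee\oplus M^\vee\ :\ \gamma(t+T)=x+M\}.$$
This is an even lattice containing $T\oplus M$ with index $p^m$. It is therefore unimodular, and so isometric to $\Lambda_{K3}$. Since $\varphi$ acts trivially on $M^\vee/M$, the map $g=\mathrm{id}\oplus\varphi$ preserves $\Lambda$. Finally, as $\gamma$ is bijective, $\Lambda^g=\Lambda\cap(T\otimes\Q)=T$ and $(\Lambda^g)^\perp=\Lambda\cap(M\otimes\Q)=M$.
\end{proof}

\section{The $\Z[\omega]$-lattices $M_p$}\label{lattices}

In this section $p=3,5,7$. Let $\omega=\omega_p$ be a primitive $p$-th root of unity, $R=\Z[\omega]$ and $\lambda=1-\omega$. Recall that $R/\lambda R=\F_p$, that $p\in\lambda^2R$, and that the ideal $\lambda R$ is stable under the Galois group, in particular under complex conjugation. As in \cite{GS}, an $R$-module with a hermitian form $h$ is regarded as a $\Z$-module with the symmetric bilinear form
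\begin{equation}\label{trace}
b(x,y)=-\frac1p\Tr_{\Q(\omega)/\Q}h(x,y).
\end{equation}
Multiplication by $\omega$ preserves $b$. From now on $h$ denotes the standard form $h(x,y)=\sum x_j\overline{y_j}$ on $\Q(\omega)^m$, for which $b$ is negative definite.

\subsection{The lattice $A_{p-1}$.}\label{Ap}
We have $\Tr(1)=p-1$ and $\Tr(\omega^i)=-1$ for $p\nmid i$. So for $x=\sum_{i=0}^{p-1}c_i\omega^i$ and $y=\sum_{i=0}^{p-1}d_i\omega^i$ with integer coefficients,
$$\Tr(x\overline y)=p\sum c_id_i-\Bigl(\sum c_i\Bigr)\Bigl(\sum d_i\Bigr).$$
The elements of $\lambda R$ are those which can be written with $\sum c_i=0$, and such an expression is unique. This gives two classical facts. First, $\Tr(\lambda R)\subset p\Z$. Second, $(\lambda R,b)$ is the even lattice $A_{p-1}$, with $|\det|=p$ and with roots $\omega^i-\omega^k$, $i\not\equiv k \bmod p$.

\subsection{The lattice $M_p$.}
Let $m$ and $a\in\Z^m$ be as follows:
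$$
\begin{array}{c|ccc}
p&3&5&7\\ \hline
m&6&4&3\\
a&(1,1,1,1,1,1)&(1,1,2,2)&(1,2,3)
\end{array}
$$
In each case
\begin{equation}\label{three}
p\nmid a_j\ \text{ for all } j,\qquad \sum a_j^2=2p,\qquad m(p-1)>2p.
\end{equation}

\begin{defi}\label{Mp}
We set
$$M_p=\{x\in\Z a+\lambda R^m\ :\ h(x,a)\equiv 0 \bmod \lambda^2\}.$$
\end{defi}

Since $R=\Z+\lambda R$, this is an $R$-submodule of $R^m$.

\begin{prop}\label{key}
With the form $b$, the module $M_p$ is an even negative definite lattice of rank $m(p-1)$. Moreover:

{\rm (1)} $M_p^\vee=\lambda^{-1}M_p$, and $M_p^\vee/M_p\simeq(\Z/p\Z)^m$;

{\rm (2)} $M_p$ contains no roots.
\end{prop}

\begin{proof}
Write $M=M_p$ and $M_0=M\cap\lambda R^m$. The group $M_0$ is the kernel of the surjection $h(\,\cdot\,,a):\lambda R^m\to\lambda R/\lambda^2R$, so it has index $p$ in $\lambda R^m=A_{p-1}^{\oplus m}$. From $h(a,a)=2p$ we get $a\in M$, hence $M=\Z a+M_0$. As $a\notin M_0$ and $pa\in M_0$, the index of $M_0$ in $M$ is also $p$. Therefore $M$ has rank $m(p-1)$ and
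$$|\det M|=|\det A_{p-1}^{\oplus m}|=p^m.$$

(1) Both $h(M,a)$ and $h(M_0,M_0)$ lie in $\lambda^2R$, so $h(M,M)\subset\lambda^2R$ and
$$b(\lambda^{-1}M,M)\subset\tfrac1p\Tr(\lambda R)\subset\Z.$$
Thus $M\subset\lambda^{-1}M\subset M^\vee$. In particular $M$ is integral, and it is even because $M_0$ is even and $b(a,a)=-2(p-1)$. Since $\lambda$ has norm $p$, we have $[\lambda^{-1}M:M]=p^m=|\det M|$, and so $M^\vee=\lambda^{-1}M$. The quotient $M^\vee/M$ is killed by $\lambda$, hence by $p$.

(2) Let $x\in M\setminus M_0$. Then $x\equiv na \bmod \lambda$ with $p\nmid n$, so every coordinate $x_j$ is nonzero. The $p-1$ conjugates of $x_j\overline{x_j}$ are positive and their product is an integer. By the inequality of the arithmetic and geometric means their sum is at least $p-1$. Hence $-b(x,x)\geq m(p-1)/p>2$, and $x$ is not a root.

A root $x\in M_0$ would be a root of $A_{p-1}^{\oplus m}$. It would have a single nonzero coordinate, $x_j=\omega^i-\omega^k$ with $i\not\equiv k \bmod p$. But $\omega^i\equiv 1-i\lambda \bmod\lambda^2$, so $h(x,a)\equiv a_j(k-i)\lambda\not\equiv0 \bmod\lambda^2$, a contradiction.
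\end{proof}

\section{K3 surfaces with a symplectic automorphism of order $p$}\label{proof}

We can now prove the main theorem.

\begin{theorem}[Garbagnati--Sarti]\label{main}
Let $\sigma$ be a symplectic automorphism of order $p=2,3,5,7$ of a K3 surface $X$. Then
$$H^2(X,\Z)^{\sigma^*}\simeq T_p,\qquad (H^2(X,\Z)^{\sigma^*})^\perp\simeq L_p,$$
where $T_p$ and $L_p$ are listed below. For odd $p$ the bilinear form of $L_p$ is obtained from the hermitian form $h_p$ as in \eqref{trace}, and $\sigma^*$ corresponds to multiplication by $\omega=\omega_p$.

\medskip\noindent
$\mathbf{p=2}$:\quad $T_2=U\oplus U\oplus U\oplus E_8(-2)$ and $L_2=E_8(-2)$.

\medskip\noindent
$\mathbf{p=3}$:\quad $T_3=U\oplus U(3)\oplus U(3)\oplus A_2\oplus A_2$ and
$$
L_3=\left\{x\in\Z[\omega]^6\ :\
\begin{array}{l}
x_i\equiv x_j \bmod (1-\omega)\ \text{ for all } i,j,\\
x_1+\dots+x_6\equiv 0 \bmod (1-\omega)^2
\end{array}\right\},
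$$
with $h_3(x,y)=\sum x_j\overline{y_j}$. Moreover $L_3\simeq K_{12}(-2)$, where $K_{12}$ is the Coxeter--Todd lattice, scaled to have minimum $2$.

\medskip\noindent
$\mathbf{p=5}$:\quad $T_5=U\oplus U(5)\oplus U(5)$ and
$$
L_5=\left\{x\in\Z[\omega]^4\ :\
\begin{array}{l}
x_1\equiv x_2\equiv 2x_3\equiv 2x_4 \bmod (1-\omega),\\
(3-\omega)(x_1+x_2)+x_3+x_4\equiv 0 \bmod (1-\omega)^2
\end{array}\right\},
$$
with $h_5(x,y)=x_1\overline{y_1}+x_2\overline{y_2}+fx_3\overline{fy_3}+fx_4\overline{fy_4}$ and $f=1-(\omega^2+\omega^3)$.

\medskip\noindent
$\mathbf{p=7}$:\quad $T_7=U(7)\oplus\begin{pmatrix}4&1\\1&2\end{pmatrix}$ and
$$
L_7=\left\{x\in\Z[\omega]^3\ :\
\begin{array}{l}
x_1\equiv x_2\equiv 6x_3 \bmod (1-\omega),\\
(1+5\omega)x_1+3x_2+2x_3\equiv 0 \bmod (1-\omega)^2
\end{array}\right\},
$$
with $h_7(x,y)=x_1\overline{y_1}+f_1x_2\overline{f_1y_2}+f_2x_3\overline{f_2y_3}$, where
$$f_1=3+2(\omega+\omega^6)+(\omega^2+\omega^5),\qquad f_2=2+(\omega+\omega^6).$$
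\end{theorem}

We first prove the statement with $M_p$ in place of $L_p$, where we put $M_2=E_8(-2)$. Then we check that $M_p$ and $L_p$ differ only by a change of coordinates.

\subsection{The action on the K3 lattice.}

\begin{prop}\label{action}
For $X$ and $\sigma$ as in the theorem, the invariant lattice is isometric to $T_p$ and its orthogonal complement to $M_p$. For odd $p$ the second isometry can be chosen to carry $\sigma^*$ to multiplication by $\omega$.
\end{prop}

\begin{proof}
We construct an isometry $g$ of order $p$ of $\Lambda_{K3}$ with invariant lattice $T_p$ and complement $M_p$.

For $p=2$ we follow Morrison and let $g$ exchange the two summands $E_8(-1)$ of $U^{\oplus3}\oplus E_8(-1)^{\oplus 2}$. The invariant vectors $(u,x,x)$ form the lattice $T_2$. The vectors orthogonal to them are the $(0,x,-x)$. These form the lattice $E_8(-2)$, which has no roots because all its squares are divisible by four.

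For $p=3,5,7$ one reads off from the summands of $T_p$ that it is even, with the following invariants:
$$
\begin{array}{c|ccc}
p&3&5&7\\ \hline
T_p^\vee/T_p&(\Z/3\Z)^6&(\Z/5\Z)^4&(\Z/7\Z)^3\\
\text{signature of }T_p&(3,7)&(3,3)&(3,1)\\
\text{signature of }M_p&(0,12)&(0,16)&(0,18)
\end{array}
$$
By Proposition \ref{key}(1) we can apply Lemma \ref{glue} to $T_p$, $M_p$ and multiplication by $\omega$. This gives $g$, and $M_p$ has no roots by Proposition \ref{key}(2).

In all four cases Theorem \ref{nik}(a) shows that $g$ is induced by a symplectic automorphism of order $p$. By Theorem \ref{nik}(b) there is then an isometry $H^2(X,\Z)\to\Lambda_{K3}$ carrying $\sigma^*$ to $g^k$ for some $k$ prime to $p$. This proves the first assertion. For the second, compose with the Galois automorphism $\omega^k\mapsto\omega$, applied to each coordinate. It preserves $b$, and it preserves $M_p$ because $a$ has integer entries.
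\end{proof}

\subsection{Order three.}
For $a=(1,1,1,1,1,1)$ the two conditions of Definition \ref{Mp} are those defining $L_3$, and $h_3=h$. So $L_3=M_3$. The Coxeter--Todd lattice is defined in \cite[\S2]{CS} as
$$\Bigl\{x\in R^6\ :\ x_i\equiv x_j \bmod (\omega-\overline\omega),\ \ \sum x_j\equiv0 \bmod 3\Bigr\},$$
with the real form $\frac13\operatorname{Re}h=\frac16\Tr h$ in the scaling of minimum $2$. As $\omega-\overline\omega=\omega\lambda$ and $3=-\omega^2\lambda^2$, this set is $M_3$. As $b=-\frac13\Tr h$, we get $M_3=K_{12}(-2)$.

\subsection{Orders five and seven.}

\begin{prop}\label{coordinates}
Let $D=\diag(\omega^2,\omega^2,f,f)$ for $p=5$ and $D=\diag(\omega^2,f_1,f_2)$ for $p=7$. Then $D$ is an $R$-linear isometry from $(L_p,h_p)$ onto $(M_p,h)$.
\end{prop}

\begin{proof}
For $0<k<p$ the element $1+\omega+\dots+\omega^{k-1}$ is a unit of $R$. So
$$f=|1+\omega|^2\quad(p=5),\qquad f_1=|1+\omega+\omega^2|^2,\quad f_2=|1+\omega|^2\quad(p=7)$$
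are units, and $D$ is an automorphism of $R^m$. Clearly $h(Dx,Dy)=h_p(x,y)$. It remains to see that $x\in R^m$ lies in $L_p$ exactly when $Dx\in M_p$. Modulo $\lambda^2$ we have $p\equiv0$ and $\omega^i\equiv1-i\lambda$, whence $f\equiv 4$, $f_1\equiv2$ and $f_2\equiv4$.

Let $p=5$. Modulo $\lambda$ we have $D(1,1,3,3)\equiv a$. So $Dx\in\Z a+\lambda R^4$ if and only if $x$ is a multiple of $(1,1,3,3)$ modulo $\lambda$, that is, $x_1\equiv x_2\equiv2x_3\equiv2x_4$. Modulo $\lambda^2$,
\begin{align*}
2h(Dx,a)&\equiv(2-4\lambda)(x_1+x_2)+16(x_3+x_4)\\
&\equiv(3-\omega)(x_1+x_2)+x_3+x_4,
\end{align*}
because $3-\omega=2+\lambda$.

Let $p=7$. Modulo $\lambda$ we have $D(1,1,6)\equiv a$. So $Dx\in\Z a+\lambda R^3$ if and only if $x_1\equiv x_2\equiv6x_3$ modulo $\lambda$. Modulo $\lambda^2$,
\begin{align*}
-h(Dx,a)&\equiv(-1+2\lambda)x_1-4x_2-12x_3\\
&\equiv(1+5\omega)x_1+3x_2+2x_3,
\end{align*}
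because $1+5\omega=6-5\lambda$.

In both cases the conditions on $Dx$ in Definition \ref{Mp} are thus equivalent to the conditions on $x$ defining $L_p$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Final remarks}\label{final}

1. The proof of Proposition \ref{key} uses nothing about $a$ except \eqref{three}, and the gluing uses only the signature and the discriminant group of the even lattice $T_p$. The ranks and discriminant groups of the two sublattices of $H^2(X,\Z)$ did not have to be known beforehand: they come out as consequences.

2. Definition \ref{Mp} also gives the right lattice for $p=2$. Take $\omega=-1$, $\lambda=2$ and $a=(1,\dots,1)\in\Z^8$. One gets the integer vectors whose coordinates have the same parity and have sum divisible by four. These are the doubles of the vectors of $E_8$ in its usual model, and the form $b(x,y)=-\frac12\sum x_jy_j$ makes them into $E_8(-2)$.

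\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BC]{BC} S. Brandhorst, A. Cattaneo, \emph{Prime order isometries of unimodular lattices and automorphisms of IHS manifolds}, arXiv:1912.07119.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, \emph{The Coxeter--Todd lattice, the Mitchell group, and related sphere packings}, Math. Proc. Cambridge Philos. Soc. 93 (1983), 421--440.

\bibitem[GP]{GP} A. Garbagnati, Y. Prieto Monta\~nez, \emph{Order 3 symplectic automorphisms on K3 surfaces}, arXiv:2102.01207.

\bibitem[GS]{GS} A. Garbagnati, A. Sarti, \emph{Symplectic automorphisms of prime order on K3 surfaces}, J. Algebra 318 (2007), 323--350, arXiv:math/0603742.

\bibitem[H]{Hashimoto} K. Hashimoto, \emph{Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206 (2012), 99--153, arXiv:1012.2682.

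\bibitem[LS]{LS} C. H. Lam, H. Shimakura, \emph{Extra automorphisms of cyclic orbifolds of lattice vertex operator algebras}, arXiv:2103.08085.

\bibitem[Mc]{McMullen} C. T. McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. 658 (2011), 1--25.

\bibitem[MH]{MH} J. Milnor, D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Mon]{Mongardi} G. Mongardi, \emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, arXiv:1405.3232.

\bibitem[Mor]{Morrison} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.

\bibitem[N1]{Nikulin} V. V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979), 75--137.

\bibitem[N2]{Nikulin2} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

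\bibitem[S]{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\end{thebibliography}

\end{document}
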